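# Hamilton cycles in Boolean layer cakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean layer cake is obtained by choosing any levels of the Boolean lattice on $[n]$ and joining successive chosen levels by inclusion. Schmid asked in 1999 which of these bipartite graphs have a Hamilton cycle. The answer was known for consecutive levels and for two levels. We answer the question for every choice of levels when $n$ is sufficiently large: apart from the single edge, a layer cake is Hamiltonian if and only if its two partition classes have the same size. More generally, for large $n$ every layer cake that is not a star has a cycle through all vertices of its smaller class. If the unique largest layer is the first or last one, or if it is much larger than its neighbors, then we construct such a cycle for every $n$.

## 1. Introduction

A combinatorial Gray code lists a family of objects so that consecutive objects differ by a prescribed kind of change; see the survey [Müt23]. A much-studied case is that of subsets of $[n]:=\{1,\dots,n\}$ with restricted sizes. In this paper the set of permitted sizes is arbitrary.

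Let $K=\{k_1<\dots<k_m\}\subseteq\{0,\dots,n\}$ with $m\ge2$. The *layer* $L_i$ consists of the $N_i:=\binom n{k_i}$ subsets of $[n]$ of size $k_i$. The *Boolean layer cake* $Q_{n,K}$ is the graph on $L_1\cup\dots\cup L_m$ in which $x\in L_i$ and $y\in L_{i+1}$ are adjacent if $x\subset y$.

This graph is bipartite, with classes given by the parity of $i$. Following Gregor and Mütze [GM18], we call a cycle *saturating* if it visits all vertices of one class, necessarily a smallest one. If the classes have equal size, then this is a Hamilton cycle. For $m=2$ and $K\cap\{0,n\}\neq\emptyset$ the graph is a star and has no cycle.

The case $n=2k+1$, $K=\{k,k+1\}$ is the middle levels conjecture, proved by Mütze [Müt16]. His theorem has been extended in two directions.

**Theorem 1** ([GM18, GMM23]). *If $n\ge3$ and $K$ is an interval, then $Q_{n,K}$ is a star or has a saturating cycle.*

**Theorem 2** ([MS17]). *For $k\ge1$ and $n\ge2k+1$, the graph $Q_{n,\{k,k+1\}}$ has a cycle through all $k$-sets, and the bipartite Kneser graph $Q_{n,\{k,n-k\}}$ has a Hamilton cycle.*

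Both theorems address special cases of a question from Schmid's survey of layer cakes.

**Question 3** ([Sch99]). For which $n$ and $K$ does $Q_{n,K}$ have a Hamilton cycle?

### 1.1. Our results

We answer Question 3 for all but finitely many layer cakes, and we also determine the length of their longest cycles.

**Theorem 4.** *There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $K$, the graph $Q_{n,K}$ is a star or has a saturating cycle.*

**Corollary 5.** *For $n\ge n_0$ and $K\ne\{0,n\}$, the graph $Q_{n,K}$ has a Hamilton cycle if and only if $\sum_{i=1}^m(-1)^i\binom n{k_i}=0$.*

The condition holds whenever $m$ is even and $K$ is symmetric about $n/2$. There are also asymmetric examples. The equation $\binom nk+\binom n{k+1}=\binom n{k+2}$ has infinitely many solutions [Sin75], and each gives a balanced cake with $K=\{k,k+2,n-k-1\}$.

We have not computed $n_0$, and Question 3 remains open in general for $n<n_0$. The following part of our proof works in every dimension.

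**Theorem 6.** *For every $n$, a layer cake that is not a star has a saturating cycle in the following cases:*

*(i) It has a unique largest layer, which is $L_1$ or $L_m$.*

*(ii) A largest layer is at least $100$ times as large as each adjacent layer.*

### 1.2. Related work

Our proof of Theorem 6 uses Theorem 2, the idea from [MS17] of lifting a cycle along monotone paths, and the method from [GM18] of gluing pairs of levels after permuting coordinates.

The main case of Theorem 4 is probabilistic. Bradač and Janzer [BJ26] proved Hamiltonicity of regular bipartite expanders on $N$ vertices whose degree is at least a large power of $\gamma^{-1}\log N$, where $\gamma$ is the expansion. Their theorem does not cover layer cakes, which are usually irregular and can have degrees and inverse expansion both of order $\log N$.

We glue cycles using small switches. Similar gadgets serve as comparators in sorting-network arguments for Hamiltonicity [KLOP14, DMM+24]. We also use comparison of energies along paths [DSC93], the doubling argument from Borůvka's spanning tree algorithm, and random labels that increase along arcs, as in Alon's work on linear arboricity (see [AS16]).

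### 1.3. Outline of this paper

Section 2 proves Theorem 6 and treats cakes in which all layers are small. Section 3 shows how to correct an approximate fractional matching. In Section 4 we build a sparse connected system of switches. In Section 5 we extend it to a family of disjoint cycles, each of which meets the system, and glue these cycles to prove Theorem 4.

## 2. Direct constructions

Put $\kappa_i:=\min(k_i,n-k_i)$ and $N_0=N_{m+1}:=0$. Fix a largest layer $L_p$, so that
$$N_1<\dots<N_{p-1}\le N_p\ge N_{p+1}>\dots>N_m .$$
The *distance* of two sets in the same layer is $d(x,z):=|x\setminus z|$, and $S_d(x)$ is the set of vertices at distance $d$ from $x$. Permutations of $[n]$ act transitively on the edges between two adjacent layers, and on the pairs at a given distance in a layer. Complementing all sets reverses the order of the layers.

### 2.1. Gluing paths and proof of Theorem 6

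**Lemma 7.** *Let $0\le k<l<n-k$ and $N=\binom nk$. Then $Q_{n,\{k,l\}}$ has a path $(y_0,x_1,y_1,\dots,x_N,y_N)$ through all $k$-sets $x_r$ such that $d(y_0,y_N)=1$, $x_1\subset y_N$, and the sets $x_r\cup x_{r+1}$, $1\le r<N$, are distinct and have size $k+1$.*

*Proof.* The case $k=0$ is trivial. For $k\ge1$, take the cycle in $Q_{n,\{k,k+1\}}$ from Theorem 2. As $n\ge2k+2$, it misses some $(k+1)$-set $y_0$. Choose a $k$-set $x_1\subset y_0$, and replace one cycle edge at $x_1$ by $y_0x_1$. This gives the required path for $l=k+1$. Permute $[n]$ so that its ends are $\{1,\dots,k+1\}$ and $\{2,\dots,k+2\}$.

Now view sets as bitstrings, match 0s and 1s as opening and closing brackets, and flip the leftmost unmatched 0. By [GK76], doing this $l-k-1$ times maps the $(k+1)$-sets injectively to $l$-sets containing them. Apply this map to all $y_r$. The ends become $\{1,\dots,l\}$ and $\{2,\dots,l+1\}$. ∎

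**Lemma 8.** *For $2\le j<p$ there is a path $P_j$ in $L_1\cup\dots\cup L_j$ that visits all of $L_{j-1},L_{j-3},\dots$ and whose ends lie in $L_j$ at distance $1$.*

*Proof.* We first describe a gluing operation. Suppose that $P_j$ exists, and that some path or cycle outside $L_1\cup\dots\cup L_j$ contains $(x,y,x')$ with $x,x'\in L_{j+1}$ at distance 1. Since $k_j\ge1$, the sets $x$ and $x'$ have subsets in $L_j$ at distance 1 from each other. Permute the coordinates of $P_j$ so that these are its ends, and replace $y$ by the resulting path. We call this *inserting* $P_j$.

To construct $P_j$, take the path from Lemma 7 for the layers $L_{j-1},L_j$. If $j\ge4$, insert $P_{j-2}$ in place of $y_1$. ∎

*Proof of Theorem 6.* In case (i), assume $p=m$ by symmetry. As the cake is not a star, $k_{m-1}\ge1$. Lemma 7 gives a cycle $(x_1,y_1,\dots,x_N,y_N)$ in the last two layers. If $m\ge4$, insert $P_{m-2}$.

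In case (ii) we may now assume $1<p<m$ and $k_p\le n/2$. Write $(j,k,l)=(k_{p-1},k_p,k_{p+1})$, so $l>n-k$. Lemma 7 gives a lower path covering $L_{p-1}$ and, by complementation, an upper path covering $L_{p+1}$. After a permutation they have the same two ends in $L_p$. We reselect their other vertices in $L_p$ to make these distinct.

Each such vertex is specified by a *demand*. A lower demand asks for a $k$-set containing $x_r\cup x_{r+1}$. An upper demand asks for a $k$-subset of the intersection of two successive $l$-sets. Let each demand spread weight 1 uniformly over its options.

The lower demands are distinct $(j+1)$-sets, so they put weight at most $\binom n{j+1}/N_p$ on any $k$-set. Also, the options of the $r$th demand form a fraction $(k-j)/(n-j)$ of the $k$-sets containing $x_r$. The weight from lower demands on any $k$-set is therefore at most
$$\frac{n-j}{\max(j+1,\,k-j)}\cdot\frac{N_{p-1}}{N_p}\le\frac{n}{50k}.$$
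In the same way, the weight from upper demands is at most
$$\frac{l}{\max(n-l+1,\,l-k)}\cdot\frac{N_{p+1}}{N_p}\le\frac1{25}.$$

If $k\ge n/5$, then both bounds are at most $1/10$, so every demand has at least 10 options. Forbidding the two common ends increases the weights by a factor of at most $5/4$. Hall's theorem now gives distinct options for all demands.

If $k<n/5$, then keep the lower path. Since $x_r\subset y_r$, an $(l-1)$-set contains at most $\binom{l-1}j+1$ of the sets $y_r$. This is at most $\frac23\binom{l-1}k$, because $l-1>4k$. Forbidding these sets leaves the weight from upper demands at most $3/25$, and Hall's theorem applies again.

In both cases we obtain a cycle covering $L_{p-1}\cup L_{p+1}$. Insert $P_{p-2}$ if $p\ge4$, and proceed symmetrically on the upper side. The resulting cycle covers the class not containing $L_p$. ∎

### 2.2. Cakes with small layers

**Lemma 9.** *For large $n$, a layer cake with $\kappa_p<n^{1/3}$ is a star or has a saturating cycle.*

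*Proof.* Layers of different sizes differ by a factor $\Omega(n^{2/3})$. By Theorem 6 we may therefore assume that $k_p=\kappa$ and $k_{p+1}=n-\kappa$, where $1\le\kappa<n^{1/3}$.

For $i<p$, Hall's theorem assigns two private neighbors in $L_{i+1}$ to each vertex of $L_i$. Start with the vertices of $L_1$ as one-vertex paths. Repeatedly extend both ends of every path into the next layer using private neighbors, and add the unused vertices of that layer as one-vertex paths. This partitions $L_1\cup\dots\cup L_p$ into paths with both ends in $L_p$, of which $(1-o(1))N_p$ are single vertices.

Do the same from above for $L_{p+1}\cup\dots\cup L_m$. Discard single vertices on one side to make the two numbers of paths equal.

Orient all paths, and arrange the lower paths cyclically. Each vertex of $L_p\cup L_{p+1}$ is adjacent to all but a fraction $\kappa^2/n=o(1)$ of the other layer. Hence each gap between successive lower paths accepts all but $o(N_p)$ upper paths, and each upper path fits all but $o(N_p)$ gaps. Hall's theorem fills all gaps. The resulting cycle omits vertices of only one layer, so it is saturating. ∎

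## 3. Fractional matchings

By Section 2, we may assume from now on that
$$N_p<100\max(N_{p-1},N_{p+1}),\qquad \kappa_p\ge n^{1/3}.\tag{1}$$
Put $t:=30$, and choose constants
$$1\gg\gamma\gg1/s\gg\delta\gg\varepsilon\gg1/R,$$
each sufficiently small in terms of the previous ones, where $s$ and $R$ are integers. Let $n$ be large in terms of all of them. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except that a subscript $R$ permits dependence on these choices.

A layer is *thin* if $\kappa_i<t$, and *thick* otherwise. The thick layers are consecutive and include $L_p$. *Inward* means towards $L_p$.

### 3.1. Weights and slots

**Lemma 10.** *There are positive reals $a_1,\dots,a_{m-1}$ with the following properties, where $a_0=a_m:=0$ and $r_i:=(a_{i-1}+a_i)/N_i$. We call $a_i$ the weight between $L_i$ and $L_{i+1}$.*

*(a) We have $1/400\le r_i\le1$. All layers with $r_i<1$ lie in one partition class and have size at least $N_p/200$.*

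*(b) For $i\neq p$, the weight between $L_i$ and its inward neighbor is at least $N_i/(2\kappa_i+2)$. It is at least $N_i/4$ if $\kappa_i\le n/3$.*

*Proof.* Start with $a_i:=N_i-a_{i-1}$ for $i<p$, and $a_{i-1}:=N_i-a_i$ for $i>p$. For $i<p$, induction gives
$$N_i\ge a_i\ge N_i-N_{i-1}\ge N_i\Big(1-\frac{\kappa_i}{n-\kappa_i+1}\Big),$$
and the upper side is symmetric. So (b) holds with a factor 2 to spare. The following changes at most halve any weight.

If $a_{p-1}+a_p>N_p$, decrease those of the two weights that exceed $N_p/2$, never below $N_p/2$, until their sum is $N_p$. Then (a) holds.

If $a_{p-1}+a_p<N_p/400$, assume by (1) and symmetry that $N_{p-1}>N_p/100$. Then $a_{p-2}=N_{p-1}-a_{p-1}>N_p/200$. Move weight $N_p/400$ from $a_{p-2}$ to $a_{p-1}$. Only $r_{p-2}$ and $r_p$ are now less than 1, and (a) holds.

In the remaining case no change is needed. ∎

We assign to each layer $L_i$ an adjacent *partner* layer.

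- If $\kappa_i\ge n/1000$, take a neighbor joined to $L_i$ by the largest weight.
- If $\kappa_i<n/1000$ and $i\ne p$, take the inward neighbor.
- If $\kappa_i<n/1000$ and $i=p$, then (1) forces a neighbor of the same size. Take that neighbor.

The weight between $L_i$ and its partner is at least $N_i/800$, so the partner has at least $N_i/800$ vertices. Partners of thick layers are thick.

Call $(i,j)$ *wide* if $L_j$ is the partner or the inward neighbor of $L_i$. After complementing if necessary, a wide pair satisfies
$$j=i+1,\qquad n-k_i\ge n/1000,\qquad n-k_j\ge n^{1/3}.\tag{2}$$
For the first kind of partner, the last inequality holds because $N_j$ is exponentially large. We describe all constructions for a wide pair in the orientation (2), and write $g:=k_j-k_i$. A vertex of $L_i$ has $D=\binom{n-k_i}g\ge n/1000$ neighbors in $L_j$. If $g\geq2$, then $D=\Omega(n^2)$.

Replace each edge by two opposite *arcs*. For an arc $e$ between $L_i$ and $L_{i+1}$, let $\pi(e)$ be $a_i$ divided by the number of edges between these layers. Every vertex outside $L_p$ has more than $n/2$ inward neighbors, so $\pi(e)\le2/n$.

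Each vertex $v$ has an *out-slot* $v^+$ and an *in-slot* $v^-$. The arc $(u,v)$ joins $u^+$ to $v^-$. If $v\in L_i$ and $r_i<1$, then we also allow a *loop* joining $v^+$ to $v^-$. Loops are not counted as arcs.

The *degree* of a slot under a weighting is the total weight of the arcs and the loop at it. With weight $\pi$ on arcs and $1-r_i$ on loops, all degrees are 1. A perfect matching of the slots corresponds to disjoint directed cycles that cover all vertices except those with a chosen loop.

The slots have two *sides*. One consists of the out-slots of odd layers and the in-slots of even layers, and the other consists of the remaining slots. Every arc stays within one side. A function on the slots is *balanced* if, on each side, its sum over the out-slots equals its sum over the in-slots.

### 3.2. Detours

Let $x,z\in L_i$ have distance $d$, where $1\le d\le t+2$. Choose a uniformly random sequence $x=x_0,\dots,x_d=z$ of single exchanges. Choose uniformly an element $b$ and a disjoint $(g-1)$-set $T$ outside $x\cup z$, where $g$ refers to the partner of $L_i$. Put
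$$y_h:=x_h\cup\{b\}\cup T,\qquad u_h:=(x_{h-1}\cap x_h)\cup\{b\}.$$
The random path $(x,y_0,u_1,y_1,\dots,u_d,y_d,z)$ is the *detour* from $x$ to $z$. It alternates between $L_i$ and its partner.

Each inner vertex meets $[n]\setminus(x\cup z)$ in a uniformly random nonempty proper subset of fixed size. By (2), it takes any given value with probability $O(1/n)$. If the pair $(x,z)$ is itself uniform among pairs at distance $d$, then each edge of the detour is uniform among the edges between the two layers.

For two slots of the same sign at $x$ and $z$, the detour also defines a path of slots. We use that sign in $L_i$ and the opposite sign in the partner layer.

### 3.3. Correcting degrees

The next lemma repairs small degree errors, provided that they nearly cancel on spheres.

**Lemma 11.** *Let $U$ be a set of slots, $E$ a set of arcs between slots of $U$, and $0<\lambda\le1$. Assume the following.*

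*(i) For each sign, $U$ contains at least half of the slots of that sign in every sphere $S_1(v)$.*

*(ii) For two slots of $U$ with the same sign, in the same layer and at distance at most $t+2$, the detour uses only arcs of $E$ with probability at least $\lambda$.*

*(iii) At every slot of $U$ outside $L_p$, at least a fraction $\lambda$ of the arcs joining it to the inward layer belong to $E$.*

*Let $\eta$ be a balanced function that vanishes outside $U$. Suppose that, for either sign, its average over every sphere $S_t(v)$ in a thick layer has absolute value at most $n^{-4}$. Then there is a real weighting $\psi$ of $E$ with degrees $\eta$ and*
$$|\psi(e)|\le O(\lambda^{-2})\,(\|\eta\|_\infty+1/n)\,\pi(e).$$

*Proof.* For $f:U\to\mathbb R$ put $\mathcal E:=\sum_{(u,v)\in E}\pi(u,v)|f(u^+)-f(v^-)|$. By linear programming duality, it suffices to show for every $f$ that
$$\Big|\sum_{x\in U}\pm\eta(x)f(x)\Big|\le O(\lambda^{-2})(\|\eta\|_\infty+1/n)\,\mathcal E,\tag{3}$$
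where $\pm$ is the sign of the slot $x$.

Fix a layer $L_i$ and a sign, and identify vertices with their slots. Let $(x,z)$ be a uniform pair at a given distance at most $t+2$. By (ii), if $x,z\in U$, then $|f(x)-f(z)|$ is at most $\lambda^{-1}$ times the expected sum of the absolute differences of $f$ on those arcs of the detour that lie in $E$. Each arc of the detour is uniform, and the weight to the partner is $\Omega(N_i)$. Hence
$$\mathbb E\big[|f(x)-f(z)|\,\mathbf 1_{x,z\in U}\big]=O\big(\mathcal E/(\lambda N_i)\big).$$
Extend $f$ to each $x\notin U$ by its mean on $S_1(x)\cap U$. (A one-vertex layer whose slot is not in $U$ can be ignored.) By (i), the triangle inequality and symmetry, the extended function satisfies
$$\mathbb E|f(x)-f(z)|=O\big(\mathcal E/(\lambda N_i)\big)\tag{4}$$
for a uniform pair at any given distance at most $t$.

Two independent uniform vertices of $L_i$ are joined by a random sequence of at most $\kappa_i$ exchanges, each uniformly distributed. If $M_i$ is the mean of $f$ on $L_i$, we obtain
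$$\mathbb E|f(x)-M_i|=O\big(\kappa_i\mathcal E/(\lambda N_i)\big).\tag{5}$$

Now let $L_j$ be the inward neighbor of $L_i$, taken with the opposite sign. By (i) and (iii), a fraction at least $\lambda/2$ of the arcs between these slots lie in $E$. Average the inequality
$$|M_i-M_j|\le|M_i-f(x)|+|f(x)-f(y)|+|f(y)-M_j|$$
over those arcs. By (5) and Lemma 10(b),
$$|M_i-M_j|\le O(\lambda^{-2}\mathcal E)\Big(\frac{\kappa_i+1}{N_i}+\frac{\kappa_j+1}{N_j}\Big).$$
Since $\eta$ is balanced, adding a constant to $f$ on one side does not affect (3). So we may assume $M_p=0$ for both signs. Summing inward gives
$$\sum_{x\in L_i}|f(x)|\le O(\lambda^{-2}\mathcal E)\,N_i\sum_{\kappa=\kappa_i}^{\lfloor n/2\rfloor}\frac{\kappa+1}{\binom n\kappa}.\tag{6}$$
This is always $O(\lambda^{-2}n^2\mathcal E)$, and it is $O(\lambda^{-2}\mathcal E)$ for a thin layer. There are at most $2t$ thin layers, so their contribution to (3) is as required.

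For a thick layer, let $\bar f(x)$ and $\bar\eta(x)$ be the averages over $S_t(x)$. Then
$$\sum_{x\in L_i}\eta(x)f(x)=\sum_{x\in L_i}\eta(x)\big(f(x)-\bar f(x)\big)+\sum_{x\in L_i}\bar\eta(x)f(x).$$
The proof of (4) uses only the part of $\mathcal E$ between $L_i$ and its partner, and each pair of layers serves at most two layers. So the first sums contribute $O(\lambda^{-1}\|\eta\|_\infty\mathcal E)$ in total over all layers. By (6), the second sums contribute $O(n\cdot n^{-4}\cdot\lambda^{-2}n^2\mathcal E)$ in total. This proves (3). ∎

## 4. A connected system of switches

### 4.1. Switches and chains

The ten subsets of $\{1,2,3,4\}$ of size 2 or 3 are covered by the two directed paths
$$12\to123\to23\to234\to24\to124\to14,\qquad 34\to134\to13 .$$
We call this pair of paths a *switch*. *Toggling* it interchanges the elements 3 and 4. The new paths cover the same vertices, and run from $12$ to $13$ and from $34$ to $14$. Thus, if the two paths lie on different directed cycles, toggling glues these cycles together.

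Let $L_i$ be thick, and consider it with its partner. Choose disjoint sets $S,T$ of sizes $k_i-2$ and $g-1$, and further distinct elements $o,c_1,\dots,c_{s+1},b_1,\dots,b_s$. This is possible by (2). For $h=1,\dots,s$, take the switch with $(1,2,3,4)$ replaced by $(o,c_h,b_h,c_{h+1})$. Add $S$ to its pairs and $S\cup T$ to its triples.

The union of these switches is a *chain* of $L_i$. Consecutive switches share exactly one vertex, and the others are disjoint. A *random chain* is the image of a fixed chain under a uniform permutation of $[n]$.

A chain consists of one long directed path and $s$ short ones. Their first vertices are *entries* and their last vertices are *exits*. These $2s+2$ *ports* all lie in $L_i$, and the *kind* of a port is its position in the chain. The ends of the long path are the *main ports*, and the others are the *link ports*.

We call the following measures on vertices *tests*:

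- the measures $\pi(v,\cdot)$;
- the uniform measures on nonempty spheres $S_1(v)$;
- the uniform measure on the neighbors in $L_j$ of a vertex in $L_i$, for wide $(i,j)$;
- the law of a specified inner vertex of a detour with given ends;
- the law of a specified vertex of a random chain, given the location of one port other than that vertex.

There are at most $5^n$ tests, each with total mass at most 1 and atoms $O(1/n)$. For the last type, note that the specified vertex meets the complement of the given port in a uniformly random nonempty proper subset of fixed size. A vertex set is *$\alpha$-sparse* if every test gives it mass at most $\alpha$.

Given a set $B$ of arcs, a slot is *free* if no arc of $B$ uses it. A port is free if it still has a free slot. We write $W$ for the set of vertices touched by $B$.

**Lemma 12.** *There is a set $B$ of arcs, no two sharing a slot, with the following properties.*

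*(a) $B$ consists of vertex-disjoint chains and of directed paths, called links, from exits to entries. The links connect all chains with each other.*

*(b) $W$ is $\gamma$-sparse and lies in the thick layers.*

*(c) Let $(i,j)$ be wide with $L_j$ thick. Among the $D$ neighbors in $L_j$ of any $v\in L_i$, at least $\varepsilon^2D/2$ are free main entries and at least $\varepsilon^2D/2$ are free main exits.*

*(d) There is a nonnegative weighting $w$ of the arcs and loops between free slots under which every free slot has degree $1$. On all these arcs, $\pi(e)/2\le w(e)=O(\pi(e))$.*

The next two subsections prove this lemma. We use Chernoff's bound and two standard martingale inequalities. First, let $X_\tau\in[0,b]$ be adapted variables whose conditional expectations always sum to at most $\mu$. Then for $h\geq\mu$,
$$\Pr\Big[\sum X_\tau\ge h\Big]\le(\mathrm e\mu/h)^{h/b}.\tag{7}$$
Second, consider a martingale with increments at most $b$ in absolute value, whose conditional variances always sum to at most $V$. By Freedman's inequality [Fre75], it deviates by $h$ or more with probability at most $2\exp(-h^2/(2V+2bh))$.

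### 4.2. The random process

A *large orbit* is an orbit of at least $n^2$ vertices under the group of permutations fixing each of two given subsets of $[n]$. There are at most $5^n$ large orbits. Every thick layer is one, and so are its spheres $S_3(v)$ and $S_t(v)$.

Start with $B=\emptyset$ and run four phases.

**Phase 1.** For each thick layer $L_i$, repeat the following step $\lceil\varepsilon N_i\rceil$ times. Draw a random chain of $L_i$, and add it if it avoids $W$.

**Phase 2.** Let $(i,j)$ be wide with $L_j$ thick. A vertex $v\in L_i$ *requests* a kind of main port if, after Phase 1, fewer than $\varepsilon^2D$ of its neighbors in $L_j$ are ports of that kind. For each request, add $\lceil\varepsilon^2D\rceil$ random chains of $L_j$ one at a time. Each is conditioned to have that port adjacent to $v$ and to avoid $W$.

**Phase 3.** Treat each thick layer in turn. The links added so far divide its chains into components. While there is more than one component, select a smallest one, say with $\sigma$ chains, and choose a pair $(x,z)$ as follows.

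- If $\sigma\le n^{28}$, choose a uniform free link exit $x$ in the component. Then choose a uniform free link entry $z\in S_t(x)$ outside the component.
- If $\sigma>n^{28}$, choose uniformly among all pairs of a free link exit $x$ and a free link entry $z$ at distance at most 7, exactly one of which is in the component.

Add as a link the detour directed from $x$ to $z$, conditioned on its inner vertices avoiding $W$.

**Phase 4.** For each thick layer other than $L_p$, add a uniformly random arc from a free main exit of that layer to a free main entry of its inward neighbor.

We abort as soon as one of the following conditions fails. Here $C$ is a sufficiently large absolute constant.

- **(A1)** During Phases 1 and 2, $W$ is $\delta$-sparse and $|W\cap X|\le Cs\varepsilon|X|$ for every large orbit $X$.
- **(A2)** After Phase 1, every large orbit $X$ in a thick layer contains at least $\varepsilon|X|/8$ ports of each kind.
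- **(A3)** For each wide pair $(i,j)$ and each kind, every vertex of $L_j$ has fewer than $10^5/\varepsilon$ requesting neighbors in $L_i$.
- **(A4)** During Phase 3, $W$ is $\gamma$-sparse. Moreover, every large orbit $X$ in a thick layer contains at least $s\varepsilon|X|/16$ free link entries and as many free link exits.

By sparsity, a random chain with a prescribed port outside $W$ avoids $W$ with probability $1-O(s\delta)$ in Phases 1 and 2. The inner vertices of a detour avoid $W$ with probability $1-O(\gamma)$ in Phase 3. So conditioning on avoidance increases probabilities by a factor of at most 2.

The *hazard* of an arc is the sum, over all steps, of the conditional probability given the past that it is added in that step. We define hazards of other events in the same way. We claim that in every run, aborted or not,
$$\text{each arc }e\text{ has hazard at most }\gamma\pi(e).\tag{8}$$
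We also check that all choices are possible and that the process aborts with probability $o(1)$. Note that a bound $\alpha\pi(e)$ on all arc hazards gives each vertex hazard at most $2\alpha$ of receiving a new arc.

*Phases 1 and 2.* Let $H$ be the number of labelled chains of $L_j$. A given one has hazard $O(\varepsilon N_j/H)$ in Phase 1. Each request that it can serve contributes $O(\varepsilon^2N_j/H)$, and by (A3) there are $O(1/\varepsilon)$ such requests. A chain has $O(s)$ arcs, and the weight between $L_j$ and its partner is $\Omega(N_j)$. By symmetry, each arc therefore has hazard $O(s\varepsilon)\pi(e)$.

One step increases the mass of $W$ in a test by $O(s/n)$. By (7), that mass exceeds $\delta$ with probability at most
$$\big(O(s\varepsilon)/\delta\big)^{\Omega(\delta n/s)}\le6^{-n}.$$
Likewise, a given large orbit violates (A1) with probability $\exp(-\Omega(\varepsilon n^2))$. So (A1) fails with probability $o(1)$.

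Suppose that at most half of a set $X\subseteq L_j$ lies in $W$. Then a step of Phase 1 for $L_j$ creates a port of a given kind in $X$ with probability at least $|X|/(4N_j)$. For any $X$ for which (A1) guarantees this assumption, Chernoff's bound shows that Phase 1 is completed with fewer than $\varepsilon|X|/8$ such ports with probability at most
$$\exp(-\varepsilon|X|/32).\tag{9}$$
This handles (A2). It also shows that, with probability $1-o(1)$, there are no requests for pairs with $g\ge2$.

For $g=1$, suppose that $y\in L_j$ has a set $J$ of $\lceil10^5/\varepsilon\rceil$ neighbors in $L_i$ requesting the same kind. Their neighborhoods in $L_j$ are disjoint apart from $y$. Apply (9) to the union of these neighborhoods without $y$, which has size $|J|(D-1)$. The resulting probability is at most $\mathrm e^{-3n}$. There are $O(4^n)$ choices of $y$, $J$ and the kind, so (A3) fails with probability $o(1)$.

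*Phase 3, steps with $\sigma\le n^{28}$.* A component with $\sigma$ chains has $\sigma-1$ links, and hence at least $s\sigma/2$ free link exits. Put $Z:=|S_t(x)|=\Omega(n^{30})$. By (A4), there are at least $s\varepsilon Z/16-s\sigma\ge s\varepsilon Z/32$ choices for $z$. So a given pair is chosen with probability $O(1/(\sigma s^2\varepsilon Z))$.

Each time the component of $x$ is selected, its size at least doubles. The hazard of the pair is therefore $O(1/(s^2\varepsilon Z))$. It follows that an arc $e$ has hazard at most
$$O\Big(\frac{N_i}{s^2\varepsilon}\Big)\Pr[x,z\text{ are ports and their detour uses }e],\tag{10}$$
where now $(x,z)$ is a uniform pair at distance $t$ in $L_i$, and the detour is unconditioned.

The arc $e$ appears in a given position with probability $O(\pi(e)/N_i)$. Condition on this, and let $y_h$ be its end in the partner layer. One of $x\setminus y_h$ and $z\setminus y_h$ has between 15 and 30 elements, say the former. The conditional law of $x$ is invariant under permutations fixing both ends of $e$. These include all permutations of $[n]\setminus y_h$, a set of size at least $n^{1/3}$. So this law is a mixture of uniform measures on large orbits.

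No ports are created after Phase 2. By (A1), $x$ is thus a port with conditional probability $O(s\varepsilon)$. Summing over the $O(1)$ positions shows that (10) is $O(\pi(e)/s)$.

*Phase 3, steps with $\sigma>n^{28}$.* By (A4), each $v\in L_i$ has a free link exit $x(v)$ and a free link entry $z(v)$ within distance 3. Take $x(v)=v$ when possible. Let $Y$ be the set of those $v$ for which $x(v)$ is in the selected component. Both $Y$ and $L_i\setminus Y$ have at least $\sigma$ elements.

Two independent uniform vertices are separated by $Y$ with probability at least $\sigma/N_i$. Joining them by at most $\kappa_i$ uniformly distributed exchanges shows that at least $\sigma$ pairs $v,v'$ at distance 1 are separated. For each such pair, one of $(x(v),z(v))$ and $(x(v'),z(v))$ is an admissible choice. Each choice arises at most $n^8$ times, so there are at least $\sigma n^{-8}$ choices.

By doubling, each pair $(x,z)$ has hazard $O(n^{-20})$ in these steps. There are at most $N_in^{14}$ pairs at distance at most 7. By symmetry, each arc has hazard $O(n^{-6})\pi(e)$.

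*Condition (A4).* Each vertex has hazard $O(1/s)$ in Phase 3, and each step touches $O(1)$ vertices. By (7), the mass of $W$ in a given test grows by $\gamma/2$ with probability at most $(O(1/(s\gamma)))^{\Omega(\gamma n)}\le6^{-n}$. The ports in a large orbit $X$ have total hazard $O(\varepsilon|X|)$. So $s\varepsilon|X|/16$ of them are used with probability $\exp(-\Omega(\varepsilon n^2))$. Together with (A2), this shows that (A4) fails with probability $o(1)$.

*Phase 4.* Each layer loses at most one main exit and two main entries. Hence Phase 2 guarantees Lemma 12(c) throughout. Together with (A2), this shows that each choice is made among a fraction $\Omega(\varepsilon^3)$ of the arcs from $L_i$ to its inward neighbor. The weight between these layers is $\Omega(N_i/n)$, which tends to infinity. So each arc has hazard $o(\pi(e))$.

The total hazard is $(O(s\varepsilon)+O(1/s)+o(1))\pi(e)$, which proves (8). Every run that does not abort satisfies Lemma 12(a)–(c).

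### 4.3. Matching the free slots

To prove Lemma 12(d), we maintain a weighting whose degree errors are martingales.

Let $B_\tau$ be the set of arcs after step $\tau$. For a slot $x$ in $L_i$, put $\zeta_\tau(x):=1$ if its vertex is untouched, $\zeta_\tau(x):=1/r_i$ if $x$ is the free slot of a port, and $\zeta_\tau(x):=0$ if $x$ is used. For an arc, define
$$\omega_\tau(u,v):=\pi(u,v)\,\zeta_\tau(u^+)\,\zeta_\tau(v^-).$$
For a loop in $L_i$, let $\omega_\tau$ be $1-r_i$ if its vertex is untouched, and 0 otherwise.

Write $\mathbb E_\tau$ for expectation given the first $\tau$ steps. Let $q_\tau(e)$ be the conditional probability that $e$ is added in the next step. Set $w_0:=\omega_0$ and
$$w_{\tau+1}(e):=c_\tau(e)\,\omega_{\tau+1}(e),\qquad c_\tau(e):=\frac{w_\tau(e)-q_\tau(e)}{\mathbb E_\tau\,\omega_{\tau+1}(e)}.$$
Once $\omega_\tau(e)=0$, both weights remain zero, and we put $c_\tau(e):=1$. Then $w_\tau(e)+\mathbf 1_{e\in B_\tau}$ is a martingale.

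Let $h_\tau(v)$ be the conditional probability that $v$ receives an arc in the next step. For $e=(u,v)$, Lemma 10(a) gives
$$\mathbb E_\tau\,\omega_{\tau+1}(e)=\big(1+O(h_\tau(u)+h_\tau(v))\big)\,\omega_\tau(e).$$
By (8), $\sum_\tau h_\tau(v)\le2\gamma$ and $\sum_\tau q_\tau(e)\le\gamma\pi(e)$. Also $\omega_\tau(e)\ge\pi(e)$ on arcs between free slots. Consequently
$$w_\tau=(1+O(\gamma))\,\omega_\tau\quad\text{and}\quad c_\tau=1+O(\gamma)\tag{11}$$
at all times.

Let $\eta_\tau(x)$ be 1 minus the degree of $x$ under $w_\tau+\mathbf 1_{B_\tau}$. It is a martingale that starts at zero, and it vanishes once $x$ is used. If the process does not abort, then (11) and sparsity for the tests $\pi(v,\cdot)$ show that the final error satisfies $\|\eta\|_\infty=O(\gamma)$.

Next fix a sign and a sphere $X=S_t(v)$ in a thick layer. An increment of $\sum_{x\in X}\eta_\tau(x)$ equals $\mathbb E_\tau Y_\tau-Y_\tau$, where
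$$Y_\tau:=\sum_{e\text{ at }X}\Big(c_\tau(e)\big(\omega_{\tau+1}(e)-\omega_\tau(e)\big)+\mathbf 1_{e\in B_{\tau+1}\setminus B_\tau}\Big).$$
Put $\rho(u):=\mathbf 1_{u\in X}+\sum_{x\in X}\pi(x,u)$, so that $\rho\le2$ and $\sum_u\rho(u)\le2|X|$. Up to a constant factor, $|Y_\tau|$ is at most the sum of $\rho(u)$ over the vertices that receive an arc in this step. Hence $|Y_\tau|=O(s)$ and $\sum_\tau\mathbb E_\tau|Y_\tau|=O(|X|)$.

The conditional variances thus sum to $O(s|X|)$. By Freedman's inequality, the average of $\eta$ on $X$ exceeds $n^{-5}$ in absolute value with probability $\exp(-\Omega(n^{20}/s))$. A union bound covers all spheres.

It remains to make $\eta$ balanced. Let $\Delta:=\sum_i(1-r_i)N_i$ be the initial total loop weight. The sum of $r_iN_i$ over either partition class is $\sum_i a_i$, so the class containing the loops is larger than the other by exactly $\Delta$. Every arc contributes equally to the out-slots and in-slots of its side. Therefore $\eta$ is balanced exactly when the total loop weight is $\Delta$.

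If $\Delta=0$, there are no loops. Otherwise each loop has weight $O(\Delta/N_p)$ by Lemma 10(a). As above, the total loop weight is a martingale with increments $O(s\Delta/N_p)$ and total conditional variance $O(s\Delta^2/N_p)$. With probability $1-o(1)$, it ends within $n^{-5}\Delta$ of $\Delta$.

Fix a run with all these properties, and rescale the loops to total weight $\Delta$. This changes each error by $O(n^{-5})$. Apply Lemma 11 with $U$ the set of free slots, $E$ all arcs between them, and $\lambda=1/2$. Conditions (i)–(iii) hold because $W$ is $\gamma$-sparse. The correction is $O(\gamma)\pi$, and adding it to the final weighting gives (d). This completes the proof of Lemma 12. ∎

## 5. Proof of Theorem 4

By Lemma 12(d), $B$ extends to a perfect matching of the slots. However, some of the resulting cycles might avoid $W$. We exclude such cycles by labelling the vertices.

### 5.1. Choosing labels

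Give the vertices independent uniform labels from $[R]$, and fix a constant integer $M$. A *statistic* is a weighted average $\Phi=\mathbb E_\xi\,\varphi_\xi$, where each $\varphi_\xi$ has values in $[-M,M]$ and depends only on the labels of a set $I_\xi$ of at most $M$ vertices. Put $c_\Phi(v):=\Pr_\xi[v\in I_\xi]$.

**Lemma 13.** *Consider at most $2^{Mn}$ statistics with $\sum_\Phi c_\Phi(v)\le n^M$ for every vertex $v$. Suppose that $\max_v c_\Phi(v)\le\beta_\Phi$, where $n^{-M}\le\beta_\Phi\le M/n$. For large $n$, there is a labelling under which every $\Phi$ is within $\beta_\Phi^{1/3}$ of its expectation.*

A statistic may involve exponentially many labels, so we apply the local lemma only to the influential ones.

*Proof.* Constants in this proof may depend on $M$. Put $q:=n^{2M+3}$ and $\alpha:=n^{-M}/6$. Let $H_\Phi:=\{v:c_\Phi(v)\ge1/q\}$, and let $\Phi^\circ$ be the conditional expectation of $\Phi$ given the labels on $H_\Phi$. We have $|H_\Phi|\le Mq$, and each vertex lies in at most $qn^M$ of these sets.

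Changing the label of $v$ changes $\Phi$ by at most $2Mc_\Phi(v)$, and $\sum_v c_\Phi(v)\le M$. The bounded differences inequality (see [AS16]) gives
$$\Pr\big[|\Phi^\circ-\mathbb E\Phi|>\beta_\Phi^{1/3}/2\big]\le \mathrm e^{-\Omega(n^{1/3})},\qquad \Pr\big[|\Phi-\Phi^\circ|>\alpha\big]\le \mathrm e^{-n^2}.$$
Call the events of the first type bad. Each shares labels with only polynomially many others.

We use the conditional form of the Lovász local lemma [HSS11, Theorem 2.1]. Suppose that each bad event has probability at most $x(1-x)^d$, where $0<x<1$, and shares variables with at most $d$ others. Then all bad events can be avoided. Moreover, conditioning on their avoidance multiplies the probability of any event by at most $(1-x)^{-d'}$, where $d'$ is the number of bad events sharing a variable with it.

Here we can take $x=\mathrm e^{-\Omega(n^{1/3})}$. Let $\Pr'$ be the conditioned measure. Then $\Pr'[A]\le2\Pr[A]$ for every event $A$ that depends on at most $Mq$ labels.

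Write $\Phi-\Phi^\circ=\mathbb E_\xi(\varphi_\xi-\varphi_\xi^\circ)$, where $\circ$ again denotes conditioning on $H_\Phi$. Let $\Psi$ be the average of $\varphi_\xi-\varphi_\xi^\circ$ over $q$ independent samples of $\xi$. For every labelling, Hoeffding's inequality shows that $\Psi$ is within $\alpha$ of $\Phi-\Phi^\circ$, except with probability $\mathrm e^{-n^2}$. Hence $\Pr[|\Psi|>2\alpha]\le2\mathrm e^{-n^2}$.

For fixed samples, $\Psi$ depends on at most $Mq$ labels. So $\Pr'[|\Psi|>2\alpha]\le4\mathrm e^{-n^2}$, and therefore $\Pr'[|\Phi-\Phi^\circ|>3\alpha]\le5\mathrm e^{-n^2}$. A union bound under $\Pr'$ completes the proof. ∎

### 5.2. Making every cycle meet the switches

Fix $B$, $W$ and $w$ from Lemma 12.

**Lemma 14.** *The set $B$ extends to a perfect matching of the slots in which every directed cycle other than a loop meets $W$.*

*Proof.* Call an arc *outer* if both its ends lie in thin layers. Call a slot *regular* if its vertex is outside $W$ and its layer is thick or adjacent to a thick layer.

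For a regular slot $x$, let $\theta_x$ be the $w$-weight of the arcs joining it to ports, and let $d_x$ be the weight of its other arcs. The partner of its layer is thick. By Lemma 12(c) and (d), we have $\theta_x\ge\varepsilon^2/3200\ge4/R$.

For labels $\ell,\ell'\in[R]$ define
$$\nu(\ell,\ell'):=R\cdot\mathbf 1_{\ell'=\ell+1}+\frac2{R-1}\,\mathbf 1_{\ell<\ell'} .$$
This function has mean 1. For a regular out-slot $x$, let $\alpha_x(\ell)$ be the mean of $\nu(\ell,\cdot)$. For a regular in-slot, use the mean of $\nu(\cdot,\ell)$. Put
$$\mu_x(\ell):=1+\big(1-\alpha_x(\ell)\big)\,d_x/\theta_x .$$
This function also has mean 1. Since $0\le\alpha_x\le1+2/R$, we have $1/2\le\mu_x\le R$.

Given a labelling $\ell$, we obtain $w'$ from $w$ by multiplying by the following factors.

| Arc or loop between free slots | Factor |
|---|---|
| loop, or arc between two ports | $1$ |
| arc between a port and a regular slot $x$ at $v$ | $\mu_x(\ell(v))$ |
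| non-outer arc $(u,v)$ with $u,v\notin W$ | $\nu(\ell(u),\ell(v))$ |
| outer arc $(u,v)$ directed inward | $R\cdot\mathbf 1_{\ell(v)=R}$ |
| outer arc $(v,u)$ directed outward | $R\cdot\mathbf 1_{\ell(v)=1}$ |

*Every directed cycle of arcs with positive factors meets $W$.* Suppose that such a cycle avoids $W$. Its non-outer arcs strictly increase the label. An inward outer arc cannot be followed by an outward outer arc, since their common vertex would need both labels $R$ and 1. By considering an innermost vertex, we see that the cycle has a non-outer arc. Each maximal run of outer arcs then starts outward from a vertex with label 1, and ends inward at a vertex with label $R$. So the label increases strictly around the cycle, which is impossible.

It now suffices to correct the degrees of $w'$ within its support. Let $\eta(x)$ be 1 minus the $w'$-degree of a free slot $x$, and let $\eta$ vanish on used slots. The loops are unchanged, so $\eta$ is balanced. Every factor has mean 1, so $\mathbb E\eta(x)=0$.

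The error also has small expectation given the label $\ell$ at $x$. For a port it is zero. For a regular slot in a thick layer it is zero because
$$d_x\alpha_x(\ell)+\theta_x\mu_x(\ell)=d_x+\theta_x.\tag{12}$$
A vertex in a thin layer has at most $2^t$ outward neighbors, and the arcs joining it to them have total $w$-weight $O(1/n)$. Its other arcs are covered by (12), or have factors of mean 1 that do not depend on its label. In all cases the conditional expectation of $\eta(x)$ is $O_R(1/n)$.

Call a regular slot *exceptional* if it is an out-slot with label $R$ or an in-slot with label 1. Its arcs to non-ports have factor zero and $\alpha_x(\ell)=0$, so (12) gives $\eta(x)=0$ exactly. Let $U$ consist of the free slots that are not exceptional, and let $E$ consist of the arcs between them with positive factor. On $E$ we have $w'\ge\pi/(2R)$.

Call a slot at a vertex outside $W$ *good* if it is an out-slot with label 1 or an in-slot with label $R$. A non-outer arc between a slot of $U$ and a good slot belongs to $E$. So does an outer arc whose inward end is good.

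We apply Lemma 13, with $M$ large in terms of $R$, to the following statistics:

1. For each free slot $x$ and each possible label at $x$, the value of $\eta(x)$ as a function of the other labels.
2. For each nonempty $S_1(v)$, the fraction of its vertices with label 1 or $R$.
3. For each slot outside $L_p$, the fraction of its neighboring slots in the inward layer that are good.
4. For each two slots of the same sign in a layer at distance at most $t+2$, the probability that all inner slots of their detour are good.
5. For each sign and each sphere $S_t(v)$ in a thick layer, the average of $\eta$.

In (1) we sample a neighbor according to $\pi$, using the zero function for any remaining probability. The functions are bounded because $w=O(\pi)$. In (5) we sample a point of the sphere and then a neighbor in the same way. We may take $\beta_\Phi=O(1/n)$ for the first four types and $\beta_\Phi=n^{-15}$ for the fifth. Since $N_j\ge N_i/800$ for wide pairs, symmetry gives $\sum_\Phi c_\Phi(v)=O_R(n^{2t+4})$.

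Fix the labelling supplied by Lemma 13. The first type gives $\|\eta\|_\infty=O_R(n^{-1/3})$, and the fifth bounds all required sphere averages by $n^{-5}$. The other three types, together with the sparsity of $W$, give conditions (i)–(iii) of Lemma 11 with $\lambda=R^{-2t-5}/4$. For condition (ii), note that a detour has at most $2t+5$ inner vertices, all distinct. Moreover, the partner of a thin layer is its inward neighbor, so the inward end of every outer arc on a detour is an inner vertex.

Lemma 11 yields a correction $\psi$ on $E$ with $|\psi|=o(\pi)$. Thus $w'+\psi$ is a nonnegative fractional perfect matching of the free slots, supported on loops and arcs with positive factor. The graph of slots is bipartite, so this support contains a perfect matching. Add it to $B$. ∎

### 5.3. Gluing the cycles

*Proof of Theorem 4.* By Theorem 6 and Lemma 9, we may assume (1). Take the directed cycles given by Lemma 14, and discard the loops. By Lemma 10(a), all discarded vertices belong to one partition class.

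As long as some switch has its two paths on different cycles, toggle it. Different switches have no common arc, so the other switches and all links remain intact. Each toggle reduces the number of cycles by one, and every cycle still meets $W$.

At the end, each switch lies on a single cycle. Consecutive switches of a chain share a vertex, and the links connect all chains. Hence all of $W$ lies on one cycle, and this is the only cycle. It visits every vertex of one partition class, so it is saturating. ∎
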